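# Quantum Anonymous Notification with a Sublinear Number of GHZ States

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum anonymous notification (QAN) lets one of $n$ users alert another without exposing either of them. Existing protocols based on Greenberger–Horne–Zeilinger (GHZ) states test every candidate receiver separately, so they consume at least $n$ states per notification. We give a single-sender protocol that consumes $O(\sqrt n\log(n/\varepsilon))$ states, where $\varepsilon$ bounds both the failure probability and the anonymity error. The sender steers an amplitude amplification over one qubit per user, and short-lived secret labels prevent anyone else from probing its target. We prove anonymity against any coalition of actively cheating users and against an untrusted source. When the users follow the protocol, the probability of any false notification is at most $\varepsilon^2/256$ at every noise strength. Below a noise threshold, reliable delivery costs a constant factor more. We also prove that a $T$-round protocol holding at most $w$ ebits across any cut of the network needs $wT^2=\Omega(n)$. Linear cost is therefore unavoidable in constant-round protocols, and our protocol meets the bound up to one logarithm.

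## 1 Introduction

Multipartite entanglement is among the most expensive resources in a quantum network. Quantum-augmented networks (QuANets) limit its use by carrying most traffic classically and reserving quantum encryption for sensitive messages. This selectivity creates a weakness, since a header that announces a quantum payload tells a compromised switch which packets to attack. Jha, Parakh and Subramaniam [1] proposed to replace that header with an anonymous notification sent ahead of the payload.

Their notification layer is costly. Each repetition distributes $n$ GHZ states, or $n^2$ qubits, to convey one of $n$ possible messages. Repetitions raise the detection probability, but each one also gives noise another chance to alert the wrong user. We show that both costs can be reduced while strengthening the anonymity guarantee.

### 1.1 Related Works

Broadbent and Tapp [2] built notification from Chaum's parity protocol [3], with a separate parity test for each candidate receiver. Their construction uses pairwise private channels. Later quantum protocols, including those of Unnikrishnan et al. [4] and Grasselli et al. [5], also rely on such classical subroutines to assign roles. Christandl and Wehner [6] showed that one GHZ state implements an anonymous parity. They also proved that, with pairwise keys as the only resource, sender anonymity against $n-2$ colluders requires $n(n-1)/2$ key bits.

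Khan, ur Rehman and Shin [7] used the GHZ parity to obtain a QAN protocol with $n$ GHZ states per repetition. Gong and Cui [8] gave a variant based on W states. Jha et al. [1] modified [7] with secret-shared rotations and reported fewer false notifications in four-user simulations. They argued anonymity mainly for semi-honest users and left active attacks for future work. These are the closest earlier results. We know of no earlier protocol that hides both parties from arbitrary coalitions with $o(n)$ shared states.

Several of our tools come from other settings. Grover search and amplitude amplification [9] give square-root savings in communication complexity [10]. Le Gall [11] obtained a square-root saving for private information retrieval from an honest server. Kobayashi, Matsumoto and Tani [12] amplified weight-one strings, with one qubit per party, to elect a leader. Distributed phase gates can be built by fan-out [13], and Fernández Llovo et al. [14] used this to implement Grover reflections with one Bell pair per node. These constructions do not address hiding a target from actively cheating nodes.

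The contributions of this work are the following.

1. A QAN protocol using $O(\sqrt n\log(n/\varepsilon))$ GHZ states and $O(\log(n/\varepsilon))$ qubits of memory per user (Theorem 1).
2. A false-notification bound that holds at any noise strength, and reliable delivery below a threshold (Theorem 2).
3. Proofs of anonymity against active coalitions of any size and an untrusted source (Theorems 3 and 4).
4. A lower bound relating entanglement to rounds, which the protocol meets up to a logarithmic factor (Theorem 5).

Section 2 describes the protocol and a three-user example. Section 3 analyzes its cost, its behavior under noise and its security, and then proves the lower bound. Section 4 discusses integration with QuANets and the remaining limitations.

## 2 Methods

### 2.1 The Notification Protocol

There are $n\ge3$ users with an authenticated broadcast channel and no pre-shared keys. Exactly one honest user $s$ acts as the sender and chooses a receiver $r$. The choice $r=s$ is allowed and provides cover traffic.

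The adversary controls a fixed set of users other than $s$ and has unlimited quantum power. It may speak last in every round. It may also stop the run, in which case nobody is notified. Its *view* is everything it holds at the end, including the transcript. We write $H$ for the set of honest users, whose local operations are exact unless stated otherwise. Distance means trace distance.

For $0<\varepsilon<1$, set

$$
J=\Big\lceil \tfrac{\pi}{4}\sqrt{en}\Big\rceil,\qquad
L=\Big\lceil 2\log_2\frac{16J}{\varepsilon}\Big\rceil,\qquad
\kappa=J\,2^{-L/2}\le\frac{\varepsilon}{16}. \tag{1}
$$

Let $\theta=\pi/(4J+2)$, and choose $p\in(0,1/n]$ with

$$
p(1-p)^{n-1}=\sin^2\theta. \tag{2}
$$

Such a $p$ exists because the left side runs from $0$ to at least $1/(en)$, while $\sin^2\theta\le1/(en)$. Let $U$ be a one-qubit gate with $U|0\rangle=\sqrt{1-p}\,|0\rangle+\sqrt p\,|1\rangle$.

Bit strings are added modulo 2, and $\mathbf 1_r$ is the string whose only 1 belongs to user $r$. For $a,v\in\{0,1\}^L$, write $Z^v=\bigotimes_k Z^{v_k}$ and

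$$
|\tilde a\rangle=2^{-L/2}\sum_y(-1)^{a\cdot y}|y\rangle,\qquad\text{so that}\quad Z^v|\tilde a\rangle=|\widetilde{a+v}\rangle .
$$

A *block* is $L$ GHZ states, that is, $2^{-L/2}\sum_y|y\rangle^{\otimes n}$. In the subroutine **Parity** [6], each user measures its share of a block in the $X$ basis, adds an $L$-bit input to the outcome, and broadcasts the result. The output is the sum of all announcements.

The sender behaves like every other user and, in addition, runs a private routine called the *hub*. The hub starts out *active*. Whenever the hub has an input to Parity, the sender adds it to its own.

**Step 1: Preparing the data qubits.** Every user prepares a data qubit in the state $U|0\rangle$.

Steps 2–4 form the subroutine **Reflect**$(v)$, where $v=0$ or $v=\mathbf 1_r$.

**Step 2: Collecting a fingerprint.** The users take a fresh block, and the hub copies the sender's share into a register $Y$ with CNOT gates. Each user $i$ draws a secret uniform label $\ell_i\in\{0,1\}^L$ and applies $Z^{\ell_i}$ to its share, controlled on its data qubit. It then measures the share in the $X$ basis and broadcasts the outcome $u_i$. The hub applies $Z^{u_1+\dots+u_n}$ to $Y$.

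**Step 3: Revealing the labels.** After all the $u_i$ have been announced, every user broadcasts $\ell_i$. If the hub is active, it applies $I-2|\tilde t\rangle\langle\tilde t|$ to $Y$, where $t=\sum_i v_i\ell_i$.

**Step 4: Erasing the fingerprint.** The hub measures $Y$ in the computational basis and obtains $y$. The users run Parity with hub input $y$ and all other inputs zero. Call the output $y'$. Each user $i$ applies $Z^{\ell_i\cdot y'}$ to its data qubit. If $y'\ne y$, the hub silently becomes inactive for the rest of the run.

**Step 5: Amplifying.** The following sequence is performed $J$ times: Reflect$(\mathbf 1_r)$, then $U^\dagger$ on every data qubit, then Reflect$(0)$, then $U$ on every data qubit.

**Step 6: Confirming.** Each user $i$ measures its data qubit to obtain $z_i$ and draws uniform strings $\alpha_i,\beta_i\in\{0,1\}^L$.

- (a) The users run Parity on two blocks with inputs $z_i(\alpha_i,\beta_i)$, and the hub inputs a uniform $2L$-bit mask. The hub removes the mask from the output and obtains $(\alpha,\beta)$.
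- (b) Every user broadcasts $\alpha_i$.
- (c) The hub sets $\gamma=\beta$ if it is active and $\alpha=\alpha_r$, and otherwise draws $\gamma$ uniformly. The users run Parity with hub input $\gamma$ and all other inputs zero. Call the output $\gamma'$.

User $i$ is notified if $z_i=1$ and $\gamma'=\beta_i$.

### 2.2 Example Case: 3-User Network

Suppose Alice notifies Bob while Charlie looks on. Here $J=3$ and $\theta=\pi/14$. If the data qubits are in the state $\sum_z\psi_z|z\rangle$, Step 2 produces

$$
\sum_z\psi_z\,|z_Az_Bz_C\rangle\,|\tilde\sigma_z\rangle_Y,\qquad \sigma_z=z_A\ell_A+z_B\ell_B+z_C\ell_C .
$$

In Reflect$(\mathbf 1_B)$, the hub negates the terms with $\sigma_z=\ell_B$. Barring an accidental collision of labels, only $|010\rangle$ is affected. Step 4 then disentangles $Y$. Over the three iterations, the probability of $|010\rangle$ passes through approximately $0.05$, $0.39$, $0.81$ and $1$.

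Charlie could test whether Bob is the target if he could add $\ell_B$ to the fingerprint himself. He learns $\ell_B$ only after the fingerprint is fixed. He could also falsify $y'$ to disturb Bob's qubit selectively. The hub then becomes inactive, and the data qubits have no further influence on any announcement.

## 3 Results

We first give the adversary partial control of the source. A block is *consistent* if it arises as follows. The adversary supplies an $L$-qubit register $Y$, which may be entangled with its memory, and the honest users receive the image of $Y$ under $|y\rangle\mapsto|y\rangle^{\otimes|H|}$. This covers perfect blocks and blocks with arbitrary phase errors. Sections 3.2 and 3.3.2 treat other sources.

### 3.1 Detection Probability and Resource Cost

The next three lemmas hold for every adversary with consistent blocks.

**Lemma 1.** *In Parity with honest inputs $x_i$, the honest announcements are uniform subject to having sum $a_0+\sum_{i\in H}x_i$, where $a_0$ is the outcome of measuring $Y$ in the $X$ basis. In particular, the call depends on the honest inputs only through their sum.*

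*Proof.* Measuring the $|H|$ shares with outcomes $(u_i)$ applies the functional $2^{-L(|H|-1)/2}\langle\tilde a_0|$ to $Y$, where $a_0=\sum_{i\in H}u_i$. Given $a_0$, the outcomes are therefore uniform subject to this sum. Adding the inputs gives the claim. ∎

The *shift* of a Parity call is its output plus the sum of the honest inputs. It is zero when the block is perfect and everyone is honest.

**Lemma 2.** *Let $r\in H$. Up to distance $2\cdot2^{-L/2}$, a call of Reflect$(v)$ can be replaced by the following ideal call.*

1. *The adversary receives independent uniform strings $u_i$, $i\in H$. Its announcements then fix the state of $Y$.*
2. *It receives independent uniform labels $\ell_i$, $i\in H$. If the hub is active, the operator*
$$
D_v=I-2\,|v\rangle\langle v|_H\otimes|\tilde0\rangle\langle\tilde0|_Y
$$
*is applied to the honest data qubits and $Y$.*
3. *The values $y$ and $y'$ and the status of the hub are determined as in Step 4. Honest data qubit $i$ undergoes $Z^{\ell_i\cdot(y+y')}$.*

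*Proof.* After the hub's copy, the honest shares and the hub's register are $|H|+1$ computational-basis copies of the supplied register. A diagonal gate on a share therefore acts as the same gate on the hub's copy, which we identify with $Y$. An $X$ measurement of a share with outcome $u_i$ acts as $2^{-L/2}Z^{u_i}$ on $Y$. Hence the honest $u_i$ are uniform and independent of everything else, and the hub's correction cancels their effect.

Step 2 thus amounts to applying

$$
V=\sum_z|z\rangle\langle z|_H\otimes Z^{\sum_{i\in H}z_i\ell_i}
$$

to a state $\omega$ of the honest data qubits, $Y$ and the adversary. Here $\omega$ includes the correction for the corrupt announcements. Those were made before any honest label was revealed, so $\omega$ is independent of the honest labels.

If the hub is active, Step 3 gives $(I-2|\tilde t\rangle\langle\tilde t|)V=VD^\ell$. The operator $D^\ell$ is diagonal in the basis $|z\rangle|\tilde a\rangle$, with eigenvalue $-1$ exactly when

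$$
a+\sum_{i\in H}(z_i+v_i)\ell_i=0, \tag{3}
$$

and eigenvalue $+1$ otherwise. Equation (3) always holds for $(z,a)=(v,0)$. For any other pair, it holds with probability at most $2^{-L}$ over the labels. For a purification $|\omega\rangle$ we obtain

$$
\mathbb E_\ell\,\big\|(D^\ell-D_v)|\omega\rangle\big\|^2\le4\cdot2^{-L}.
$$

The distance between two pure states is at most the norm of their difference. Replacing $D^\ell$ by $D_v$ therefore costs at most $2\cdot2^{-L/2}$, even with the labels public. If the hub is inactive, nothing needs replacing.

Finally, once $Y$ has been measured with outcome $y$, the operator $V$ acts as $\bigotimes_i Z_i^{\ell_i\cdot y}$. Combining this with the corrections of Step 4 gives item 3. ∎

**Lemma 3.** *Let $r\in H$, and let $(a,b)$ and $c$ be the shifts in Steps 6(a) and 6(c). Up to distance $(n+1)2^{-L}$, Step 6 can be replaced by an ideal step with three properties.*

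- *The honest input sums and the strings $\alpha_i$ are fresh uniform strings.*
- *No honest user other than $r$ is notified.*
- *User $r$ is notified exactly when the hub is active, $z_H=\mathbf 1_r$, $a=0$ and $b=c$.*

*Proof.* The mask makes the honest input sum in (a) uniform. By Lemma 1, the tuple consisting of $z_H$, $a$, $b$ and the adversary's state is then independent of the honest $\alpha_i$ and $\beta_i$. The hub obtains

$$
(\alpha,\beta)=(a,b)+\sum_{i\in H}z_i(\alpha_i,\beta_i).
$$

As with (3), the test $\alpha=\alpha_r$ agrees with the condition "$z_H=\mathbf 1_r$ and $a=0$" except with probability $2^{-L}$. Replace the test by this condition.

If the hub is active and the condition holds, then $\gamma=b+\beta_r$ is uniform and independent of the earlier announcements and of $z_H,a,b$. Only $r$ has $z_i=1$ among the honest users, and it is notified exactly when $b=c$.

Otherwise $\gamma$ is fresh, and $\gamma'$ is independent of the honest $\beta_i$. Some honest user is then notified with probability at most $n2^{-L}$. Suppressing that event completes the replacement. ∎

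Since $J^2\ge n+1$, replacing all $2J$ reflections and the confirmation costs at most

$$
4J\,2^{-L/2}+(n+1)2^{-L}\le4\kappa+\kappa^2\le5\kappa. \tag{4}
$$

We call the result the *ideal run*.

**Theorem 1.** *With honest users and perfect blocks, user $r$ and nobody else is notified with probability at least $1-\varepsilon$. The protocol uses*

$$
(4J+3)L=O\big(\sqrt n\,\log(n/\varepsilon)\big)
$$

*GHZ states, $6J+3$ broadcast rounds, and at most $2L+1$ qubits of memory per user.*

*Proof.* In the ideal run, $Y$ is always in the state $|\tilde0\rangle$ before item 2 of Lemma 2, and all shifts vanish. Reflect$(v)$ therefore applies $I-2|v\rangle\langle v|$.

Put $|\psi\rangle=(U|0\rangle)^{\otimes n}$. By (2), $\langle\mathbf 1_r|\psi\rangle=\sin\theta$. One iteration of Step 5 is

$$
(I-2|\psi\rangle\langle\psi|)\,(I-2|\mathbf 1_r\rangle\langle\mathbf 1_r|).
$$

Up to sign, this rotates the plane of the two vectors by $2\theta$ towards $|\mathbf 1_r\rangle$. Since $(2J+1)\theta=\pi/2$, the final state is $\pm|\mathbf 1_r\rangle$, and the ideal run succeeds with certainty. Equation (4) bounds the error.

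Each reflection takes two blocks and three rounds. The confirmation takes three blocks and three rounds. Blocks can be supplied one at a time, so a user stores at most its data qubit, one share and $Y$. ∎

Table 1 evaluates these formulas. The protocols of [1, 7] need $nK$ states for $K$ repetitions. Their cheapest setting is $K=1$, with the sender applying its phase with probability $P_z=1$. At $P_z=0.45$, the largest value studied in [1], a miss probability of $10^{-6}$ requires $K=24$.

**Table 1.** GHZ states per notification at $\varepsilon=10^{-6}$, without noise.

| $n$ | Earlier, $K=1$ | Earlier, $K=24$ | This work |
|---|---|---|---|
| $10^4$ | $10^4$ | $2.4\times10^5$ | $32{,}426$ |
| $10^6$ | $10^6$ | $2.4\times10^7$ | $357{,}627$ |
| $10^8$ | $10^8$ | $2.4\times10^9$ | $3{,}937{,}028$ |

### 3.2 Noise Integration

Consider Pauli noise that acts independently on different GHZ copies. Let $Q_X<1/2$ bound the probability that a copy has odd $X$ parity. Let $Q_Z<1/2$ bound the probability that a given user's computational-basis value differs from that of user 1. For the single-qubit depolarizing channel of [1], with error probability $q$ on each qubit, we may take

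$$
Q_X=\tfrac12\big[1-(1-\tfrac{4q}3)^n\big],\qquad Q_Z=\tfrac12\big[1-(1-\tfrac{4q}3)^2\big].
$$

The earlier protocols accept whenever one of $K$ parities is odd. At parity error rate $Q_X$, each bystander is falsely notified with probability $1-(1-Q_X)^K$. A majority rule can suppress this, but it still spends $nK$ states.

For noisy or untrusted sources, we prepare each block by multiparty hashing [15]. As in [5], this uses public randomness that the adversary cannot predict or control.

- **P1.** The source delivers $M=M_Z+M_X+2L$ raw copies. A uniform invertible binary matrix $G$ is announced, and each user applies $|x\rangle\mapsto|Gx\rangle$ to its qubits. It measures the first $M_Z$ in the computational basis and the next $M_X$ in the $X$ basis, and broadcasts the outcomes.
- **P2.** The users correct the remaining $2L$ qubits as described in the proof below.
- **P3.** A fresh uniform $L\times L$ binary matrix $F$ is announced. Each user applies $|x,x'\rangle\mapsto|x,x'+Fx\rangle$, measures the second half in the computational basis, and broadcasts the outcome. The run stops unless all outcomes agree. The first half is the block.

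**Theorem 2.** *Suppose all users follow the protocol.*

*(a) Let the quantum hardware be arbitrarily faulty, with faults that do not depend on the random strings or announcements of Step 6. Let classical processing be reliable. The probability that anyone other than $r$ is notified is at most $(n+1)2^{-L}\le\varepsilon^2/256$. If there is no sender, the same bound holds for any notification.*

*(b) Fix $Q_X,Q_Z$ with $h(Q_X)+h(Q_Z)<1$, where $h$ is the binary entropy. With exact local operations and $M=O(L)$ in P1–P3, user $r$ and nobody else is notified with probability at least $1-\varepsilon$.*

*Proof.* (a) The strings of Step 6 enter only through classical additions to measurement outcomes. So $z$ and the shifts are independent of them, whatever the faults. The bound on false notifications in Lemma 3 used only this independence. Without a sender, $\gamma'=c$ is independent of every $\beta_i$, which gives the bound $n2^{-L}$. Finally, $(n+1)2^{-L}\le\kappa^2\le\varepsilon^2/256$.

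(b) Up to a phase, the raw copies are perfect copies with errors $X^{f_i}$ at users $i\ge2$ and $Z^g$ at user 1. The map in P1 preserves perfect copies and changes the errors to $Gf_i$ and $G^{-\mathsf T}g$. The announcements reveal $M_Z$ coordinates of each $Gf_i$ and $M_X$ coordinates of $G^{-\mathsf T}g$. In P2, each of $f_i$ and $g$ is decoded to a minimum-weight string with the observed coordinates, and the resulting error is undone.

Choose $\zeta>0$ with $Q_X+\zeta<1/2$, $Q_Z+\zeta<1/2$ and

$$
R=1-h(Q_X+\zeta)-h(Q_Z+\zeta)-2\zeta>0 .
$$

Once $RM\ge2L+2$, we can arrange $M_Z\ge M(h(Q_Z+\zeta)+\zeta)$, and likewise for $M_X$.

By Hoeffding's inequality, $f_i$ has weight at most $(Q_Z+\zeta)M$ except with probability $e^{-2\zeta^2M}$. At most $2^{Mh(Q_Z+\zeta)}$ strings have such weight. Each one other than $f_i$ matches the observed coordinates with probability at most $2^{-M_Z}$, because $G$ maps a nonzero string to a uniform nonzero string. The same argument applies to $g$. Decoding therefore fails with probability at most

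$$
n\big(e^{-2\zeta^2M}+2^{-\zeta M}\big).
$$

Since $n\le2^L$, this is at most $2^{-L/2}$ for some $M=O(L)$. Perfect copies pass P3 and leave a perfect block. The $4J+3$ blocks add at most $7\kappa$ to (4), and $12\kappa\le\varepsilon$. ∎

Keeping $Q_X$ away from $1/2$ as $n$ grows requires $q=O(1/n)$. The earlier GHZ protocols share this restriction, since their parity bit is flipped with probability $Q_X$. Part (a) needs no such condition.

### 3.3 Attacks

#### 3.3.1 Compromised Users

**Theorem 3.** *Fix any adversary with consistent blocks.*

*(a) For every receiver $r$, honest or corrupt, the joint state of the view and the honest outputs is the same for all senders $s\in H$.*

*(b) There is a joint state of a view and a bit $B$, depending on neither $s$ nor $r$, with the following property. For all $s,r\in H$, the real view and honest outputs are within distance $5\kappa\le\varepsilon$ of the state in which $r$ is notified exactly when $B=1$ and no other honest user is notified.*

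Thus an adversary facing an honest receiver can block delivery. Up to the stated error, it cannot learn who the parties are, redirect the notification, or make the blocking depend on their identities.

*Proof.* (a) Apart from running the hub, $s$ acts like any other honest user. On a consistent block, copying any honest share into the hub's register produces the same state. The hub's only other interaction with the network is through inputs to Parity. By Lemma 1, it is irrelevant which honest user adds those inputs.

(b) Pass to the ideal run, at a cost of $5\kappa$. The phases in item 3 of Lemma 2 are trivial unless $y'\ne y$, and in that case the hub is inactive from then on. With an inactive hub, the ideal calls never couple the data qubits to the view, and the ideal confirmation notifies no honest user. Deleting these phases therefore changes neither the view nor the outputs.

After the deletion, the labels have no effect on the honest data qubits. Those qubits start in identical states and are touched only by

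- the gates $U^{\otimes|H|}$ and $(U^\dagger)^{\otimes|H|}$,
- the operators $D_0$ and $D_{\mathbf 1_r}$, and
- the final test $z_H=\mathbf 1_r$.

For $r,r'\in H$, exchange the data qubits $r$ and $r'$. This fixes the initial state, the one-qubit layers and $D_0$. It turns $D_{\mathbf 1_r}$ into $D_{\mathbf 1_{r'}}$ and the final test for $r$ into the test for $r'$. It does not act on the view. So the joint state of the view and the receiver's output bit $B$ is the same for $r$ and $r'$. It is independent of $s$ by the argument in (a). ∎

Rotation poisoning and last-speaker steering, the active attacks left open in [1], are both within this adversary model.

#### 3.3.2 Compromised Source

**Theorem 4.** *Suppose every block is prepared by P1–P3 and the adversary controls the source completely. Then the real view and honest outputs are within distance $10\kappa$ of those of a run with consistent blocks, under an adversary that does not depend on $s$ or $r$. In particular, Theorem 3(a) holds up to distance $10\kappa$ from a fixed state, and Theorem 3(b) holds with error $15\kappa\le\varepsilon$.*

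*Proof.* Let $\Pi$ project onto the subspace where all honest output shares have the same computational-basis value. We first bound the probability of passing P3 and then failing the test $\Pi$.

All operations in P3 are permutations or measurements in the computational basis. For this calculation we may therefore assume that the values $(x_i,x_i')$ were measured beforehand. They are independent of $F$. If $x_i\ne x_k$ for two honest users, passing requires $F(x_i+x_k)=x_i'+x_k'$, which has probability $2^{-L}$. The event thus has probability $\nu\le2^{-L}$.

Modify the preparation so that it also measures $\Pi$ and stops on failure. A purification of the original output has squared fidelity at least $(1-\nu)^2$ with the modified output. The distance is therefore at most $\sqrt{2\nu}$. Over all blocks, the cost is at most $(4J+3)\sqrt2\,2^{-L/2}\le10\kappa$.

The modified preparation uses no private inputs and no data qubits, and it either stops or outputs a state supported on $\Pi$. An adversary can simulate it entirely and then supply the corresponding register $Y$. That is an attack with consistent blocks. ∎

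### 3.4 A Lower Bound on Entanglement and Rounds

Consider any protocol whose only shared resources are GHZ states, public randomness and broadcast. GHZ states may arrive at the start of any round. In each of $T$ rounds, every user applies a finite-dimensional local operation determined by the earlier transcript and broadcasts an outcome. Only the sender's operations depend on $r$.

We let users keep all discarded systems and private outcomes coherently. Each message then corresponds to one Kraus operator, and the global state given the transcript $\tau$ is pure. Let $w$ bound the entanglement entropy in bits across every bipartition of the users, averaged over $\tau$, at the start of every round of an honest run. Newly arrived states are included. Local operations and broadcast do not increase this average, so a protocol with $m$ GHZ states has $w\le m$.

**Theorem 5.** *Let $n\ge5$. Suppose that in honest runs each user's output is correct with probability at least $2/3$. Suppose also that, for every adversary, the views for any two honest receivers are within distance $\delta\le(18T)^{-2}$. Then*

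$$
wT^2\ge\frac{n-4}{45000}.
$$

The form of this bound parallels the bounded-round disjointness bound of Jain, Radhakrishnan and Sen [16], although here classical communication is unlimited. The proof needs a lemma that combines the conditioning method of Brandão and Harrow [17] with a quantitative form of the no-hiding principle [18].

For a pure multipartite state, let $\Phi$ be the entropy, in nats, of a uniformly random subset of the parties, averaged over the subset.

**Lemma 4.** *From a pool of more than $k$ parties, choose uniformly an ordered list of $k$ parties and one further party $j$. There is a measurement on the listed parties, independent of $j$, after which the conditional state $\rho_j$ satisfies*

$$
\mathbb E\,[1-\lambda_{\max}(\rho_j)]\le36\,\Phi/k .
$$

*Proof.* We first show that a party $i$ can be measured so that the expected value of $\Phi$, taken over the remaining parties, drops by at least $(1-\lambda_{\max}(\rho_i))/36$.

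Take a Schmidt decomposition $\sum_a\sqrt{\lambda_a}\,|a\rangle_i|\psi_a\rangle$, and define an ensemble on the other parties as follows. Draw $a$ and $b$ independently from $\lambda$. If $a=b$, output $\psi_a$. Otherwise choose uniformly one of the three bases

$$
\{\psi_a,\psi_b\},\qquad\{(\psi_a\pm\psi_b)/\sqrt2\},\qquad\{(\psi_a\pm\mathrm i\psi_b)/\sqrt2\},
$$

and output a uniform member of it. The ensemble averages to $\sum_a\lambda_a|\psi_a\rangle\langle\psi_a|$. Every pure-state ensemble with this average is produced by some rank-one measurement on $i$ [19].

Split the other parties into $A$ and $A'$, and fix $a\ne b$. Put $C=\mathrm{Tr}_{A'}|\psi_a\rangle\langle\psi_b|$. By Uhlmann's theorem, $\|C\|_1$ is the root fidelity between $\psi_a$ and $\psi_b$ on $A'$. The two members of the first basis are therefore at distance at least $1-\|C\|_1$ on $A'$.

On $A$, the members of the other two bases are at distances $\frac12\|C+C^\dagger\|_1$ and $\frac12\|C-C^\dagger\|_1$, whose sum is at least $\|C\|_1$. The three distances thus sum to at least $1$, and their squares sum to at least $1/3$.

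By Pinsker's inequality, two equiprobable states at distance $d$ have Holevo information at least $d^2/2$. Let $\chi_A$ and $\chi_{A'}$ be the Holevo informations of the whole ensemble on the two sides. Concavity of entropy gives

$$
\chi_A+\chi_{A'}\ge\Big(1-\sum_a\lambda_a^2\Big)\cdot\frac13\cdot\frac12\cdot\frac13\ge\frac{1-\lambda_{\max}(\rho_i)}{18}.
$$

Both before and after the measurement, $\Phi$ is the average over $A$ of $\frac12[S(A)+S(A')]$. Its expected drop is therefore $\frac12\mathbb E_A[\chi_A+\chi_{A'}]$, which proves the claim.

Now measure the listed parties in order in this way. Since $\Phi\ge0$, the $k$ expected values of $1-\lambda_{\max}$, each taken just before the party is measured, sum to at most $36\Phi$. At each stage, $j$ and the next listed party have the same conditional distribution. Later measurements cannot increase the expected value for $j$, because $1-\lambda_{\max}$ is concave. Averaging over the $k$ stages finishes the proof. ∎

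*Proof of Theorem 5.* User 1 is the sender. In *run 0* it notifies user 2, and in *run $j$* it notifies $j\in\{3,\dots,n\}$. Put $k=\lfloor(n-3)/2\rfloor$. Draw $j$ and two disjoint ordered lists $S_1,S_2$ of $k$ further users uniformly from $\{3,\dots,n\}$. All expectations below include this choice.

Split each round into two halves. First everyone outside $S_1$ acts, and then $S_1$ acts. So $S_1$ is idle in the first half and $S_2$ in the second. The coalition $\{3,\dots,n\}\setminus\{j\}$ could stop at the start or end of any half. At those times, the joint state of $\tau$, $S_1$ and $S_2$ must therefore be $\delta$-close in runs 0 and $j$.

A *pointer* consists of a hypothetical measurement on one list, chosen according to $\tau$, and a unit vector $\phi_{\tau,x}$ in user $j$'s space for each outcome $x$. Its *mismatch* in a run is

$$
\Delta=\big(\mathbb E\,P(\phi_{\tau,x},\sigma)^2\big)^{1/2},\qquad P(\phi,\sigma)=\sqrt{1-\langle\phi|\sigma|\phi\rangle},
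$$

where $\sigma$ is user $j$'s state given $\tau$ and $x$. Here $P$ is the sine (purified) distance, which is a metric and dominates trace distance [20]. Write $\Delta_0$ and $\Delta_*$ for the mismatch in runs 0 and $j$.

*Keeping a pointer.* While its list is idle, a pointer can be updated without increasing either mismatch. Operations by users other than $j$ leave the mismatch unchanged. If $j$ applies Kraus operators $N_b$, replace $\phi$ by $\phi_b=N_b\phi/\|N_b\phi\|$, chosen arbitrarily when $N_b\phi=0$. For any vector $\xi$, Cauchy–Schwarz gives

$$
\sum_b|\langle\phi_b|N_b\xi\rangle|^2\ge\frac{\big|\sum_b\langle N_b\phi|N_b\xi\rangle\big|^2}{\sum_b\|N_b\phi\|^2}=|\langle\phi|\xi\rangle|^2,
$$

and mixed states follow by linearity. When GHZ states arrive, the pointer also measures one list member's new shares in the computational basis. On outcome $y$, it replaces $\phi$ by $\phi\otimes|y\rangle$.

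*Finding a pointer.* At the start of each half, apply Lemma 4 to run 0, using the list that is about to be idle. Take $\phi_{\tau,x}$ to be a top eigenvector of $j$'s conditional state. This gives

$$
\Delta_0^2\le\eta:=\frac{36\ln2\cdot w}{k}\le\frac{50w}{n-4}.
$$

The lemma applies in the first half because the state does not depend on the random choices. In the second half the state depends only on $S_1$, and we use the pool with $S_1$ removed.

*Changing pointers.* The old and new pointers act on disjoint lists, so they can be measured together. Let $d$ be the distance $P$ between their two vectors. The triangle and Minkowski inequalities give $(\mathbb E\,d^2)^{1/2}\le2\sqrt\eta$ in run 0. The coalition can compute $d\in[0,1]$, so in run $j$ we have $(\mathbb E\,d^2)^{1/2}\le2\sqrt\eta+\sqrt\delta$. By the same two inequalities, changing pointers raises $\Delta_*$ by at most this amount.

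Begin with the trivial pointer on $S_2$ whose vector is $j$'s initial state. It has zero mismatch in both runs. After $2T$ changes,

$$
\Delta_*\le2T(2\sqrt\eta+\sqrt\delta),\qquad\Delta_0\le\sqrt\eta .
$$

Let $E_\tau$ be the measurement operator for "$j$ is notified". In either run, the probability of this outcome is within $\Delta$ of $\mathbb E\,\langle\phi_{\tau,x}|E_\tau|\phi_{\tau,x}\rangle$. The coalition can compute the quantity inside the expectation, so its mean differs by at most $\delta$ between the runs. Correctness now forces

$$
\tfrac13\le\Delta_*+\Delta_0+\delta\le5T\sqrt\eta+3T\sqrt\delta\le5T\sqrt\eta+\tfrac16 .
$$

Hence $\eta\ge1/(900T^2)$, which gives the theorem. ∎

Theorem 5 shows that a constant-round protocol with sufficiently small anonymity error needs $\Omega(n)$ GHZ states. The linear cost of [7] cannot be removed without more interaction. For $w\ge1$, the theorem also gives $wT=\Omega(\sqrt n)$.

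Our protocol meets both $wT^2=\Omega(n)$ and $wT=\Omega(\sqrt n)$ up to a factor $O(\log n)$. To see this, take $\varepsilon=n^{-2}$, which satisfies the condition on $\delta$ for large $n$. Between reflections, given the transcript, only the data qubits are entangled. By Lemma 2, their state is on average within distance $\varepsilon$ of a superposition of two product states.

The Fannes–Audenaert inequality [21] says that states of at most $n$ qubits at distance $d$ differ in entropy by at most $dn+1$ bits. The average entropy across any cut is therefore at most $2+\varepsilon n$. A reflection or the confirmation adds at most $3L$. So $w=O(\log n)$ and $T=O(\sqrt n)$.

## 4 Discussions

### 4.1 Integrating the Protocol with the QuANet Framework

In the architecture of [1], a classifier marks a message as private, the sender runs QAN, and the notified receiver routes the next packets to its quantum gateway. Our protocol can fill the middle stage whenever one sender is active at a time.

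A compromised switch that tampers with the distributed GHZ states is a special case of the source in Theorem 4. It can deny service, but it identifies neither party from the notification. Theorem 2(a) prevents hardware noise from triggering unwanted bypass requests. These guarantees cover the notification itself. The bypass request and the later payload need their own protection against traffic analysis.

### 4.2 Conclusion

Anonymous notification does not require one GHZ state per candidate receiver. Amplitude amplification with delayed labels reduces the number of distributed qubits from at least $n^2$ to $O(n^{3/2}\log(n/\varepsilon))$. The protocol remains anonymous under active attacks by users and by the source, and its false-notification probability stays small at any noise strength.

The saving has costs. Users need coherent memory, accurate local gates and $O(\sqrt n)$ rounds, and Theorem 5 shows that some growth in rounds is unavoidable for any sublinear protocol. At $\varepsilon=10^{-6}$, our count falls below $n$ only at roughly $10^5$ users, so the earlier protocols remain preferable in small networks. Unlike [2, 7], we assume a single sender. We also make no claim about false notifications when the chosen receiver is itself corrupt.

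Our lower bound is tight, up to a logarithm, for the combined measures $wT$ and $wT^2$. It does not determine the minimum total number of GHZ states when rounds are unlimited. Whether that number is of order $\sqrt n$ up to logarithms remains open.

## References

1. N. Jha, A. Parakh and M. Subramaniam, An improved quantum anonymous notification protocol for quantum-augmented networks, arXiv:2511.12313 (2025).
2. A. Broadbent and A. Tapp, Information-theoretic security without an honest majority, ASIACRYPT (2007); arXiv:0706.2010.
3. D. Chaum, The dining cryptographers problem, *J. Cryptology* **1**, 65 (1988).
4. A. Unnikrishnan et al., Anonymity for practical quantum networks, *Phys. Rev. Lett.* **122**, 240501 (2019).
5. F. Grasselli et al., Secure anonymous conferencing in quantum networks, *PRX Quantum* **3**, 040306 (2022).
6. M. Christandl and S. Wehner, Quantum anonymous transmissions, ASIACRYPT (2005); quant-ph/0409201.
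7. A. Khan, J. ur Rehman and H. Shin, Quantum anonymity for quantum networks, arXiv:2007.11176 (2020).
8. B. Gong and W. Cui, Anonymous communication protocol over quantum networks, arXiv:2107.08164 (2021).
9. L. K. Grover, A fast quantum mechanical algorithm for database search, STOC (1996); G. Brassard, P. Høyer, M. Mosca and A. Tapp, Quantum amplitude amplification and estimation, quant-ph/0005055.
10. H. Buhrman, R. Cleve and A. Wigderson, Quantum vs. classical communication and computation, STOC (1998).
11. F. Le Gall, Quantum private information retrieval with sublinear communication complexity, *Theory of Computing* **8**, 369 (2012).
12. H. Kobayashi, K. Matsumoto and S. Tani, Computing on anonymous quantum network, arXiv:1001.5307 (2010).
13. A. Yimsiriwattana and S. J. Lomonaco, Generalized GHZ states and distributed quantum computing, quant-ph/0402148.
14. I. Fernández Llovo, G. Díaz-Camacho, N. Costas Lago and A. Gómez Tato, Network-assisted collective operations for efficient distributed quantum computing, arXiv:2502.19118 (2025).
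15. E. N. Maneva and J. A. Smolin, Improved two-party and multi-party purification protocols, quant-ph/0003099.
16. R. Jain, J. Radhakrishnan and P. Sen, A lower bound for the bounded round quantum communication complexity of set disjointness, FOCS (2003).
17. F. G. S. L. Brandão and A. W. Harrow, Product-state approximations to quantum ground states, STOC (2013).
18. S. L. Braunstein and A. K. Pati, Quantum information cannot be completely hidden in correlations, *Phys. Rev. Lett.* **98**, 080502 (2007).
19. L. P. Hughston, R. Jozsa and W. K. Wootters, A complete classification of quantum ensembles having a given density matrix, *Phys. Lett. A* **183**, 14 (1993).
20. A. Gilchrist, N. K. Langford and M. A. Nielsen, Distance measures to compare real and ideal quantum processes, *Phys. Rev. A* **71**, 062310 (2005).
21. K. M. R. Audenaert, A sharp continuity estimate for the von Neumann entropy, *J. Phys. A* **40**, 8127 (2007).
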